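# Sharp stability for the van der Waerden theorem and four conjectures on permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n\times n$ doubly stochastic matrix satisfies
$$\operatorname{per}A\ge \frac{n!}{n^n}\exp\Big(\big(\tfrac12-o(1)\big)\|A-J\|_F^2\Big),$$
where $J$ is the uniform matrix. The constant $\frac12$ is optimal; the best previous constant was of order $1/n$. We also settle four problems from Minc's catalogue: the conjectures of Merris and of Foregger in every order, and the zero-diagonal and Lih–Wang conjectures in all sufficiently large orders.

## 1. Introduction

Let $\Omega_n$, $n\ge2$, be the set of $n\times n$ doubly stochastic matrices. Let $J$ have all entries $1/n$, and put $\gamma_n=\operatorname{per}J=n!/n^n$. We write $a_j$ for the $j$th column of $A$, and $A(i|j)$ for $A$ with row $i$ and column $j$ deleted. The operator norm is $\|\cdot\|$. For $A\in\Omega_n$ put
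$$L(A)=\log\frac{\operatorname{per}A}{\gamma_n},\qquad r=r(A)=\|A-J\|_F .$$
Then $\|A\|_F^2=1+r^2$ and $\|A-J\|\le1$. The van der Waerden conjecture, proved by Egorychev and Falikman [5, 6], says that $L\ge0$. Many remaining problems on $\Omega_n$ (see [4]) depend on how fast $L$ grows away from $J$.

Define
$$\varphi(x)=x+(1-x)\log(1-x)=\sum_{k\ge2}\frac{x^k}{k(k-1)},\qquad \Phi(A)=\sum_{i,j}\big(\varphi(a_{ij})-\varphi(1/n)\big).$$
Since $\varphi(x)-x^2/2-x^3/6$ is convex and $\varphi(x)\le x^2$,
$$\sum_{i,j}(a_{ij}-1/n)^2\Big(\frac12+\frac{a_{ij}}6\Big)\le\Phi(A)\le1+r^2.\tag{1}$$

The Schrijver–Gurvits inequality [9, 21] gives $L\ge\Phi-\frac12\log n-O(1)$, which says nothing when $r$ is bounded and $n$ is large. Lavi [15] proved $L\ge(\frac1{2n}+\frac1{3n^2})r^2$, and used this to prove the Marcus–Minc and Wang conjectures [15, 16]. We remove the dependence on the dimension and find the sharp constant.

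**Theorem 1 (sharp stability).** There are an absolute constant $c>0$ and a sequence $\varepsilon_n\to0$ such that, for every $A\in\Omega_n$,
$$L(A)\ge\max\{c,\,1-\varepsilon_n\}\,\Phi(A).$$
The largest $\kappa_n$ for which $\operatorname{per}A\ge\gamma_n e^{\kappa_nr^2}$ holds on $\Omega_n$ tends to $1/2$.

**Theorem 2 (Merris's conjecture).** For every nonnegative $n\times n$ matrix $A$, the matrix $A^{\mathsf T}\big(\operatorname{per}A(i|j)\big)_{i,j}$ has spectral radius at most $n\operatorname{per}A$. If the rows of $A$ sum to one, then
$$\min_j\sum_i\operatorname{per}A(i|j)\le n\operatorname{per}A .$$

Merris [20] conjectured the last inequality for $\Omega_n$ in 1973. It was known for positive semidefinite matrices and other special classes; see [13], which also treats order four. Replacing the minimum by the average gives a case of the Holens–Đoković conjecture, which Wanless disproved [24].

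**Theorem 3 (Foregger's conjecture).** For every $n$ there is $k_0$ such that $\operatorname{per}(A^k)\le\operatorname{per}A$ for all $A\in\Omega_n$ and all $k\ge k_0$.

The conjecture, from 1978, asks for one such exponent $k>1$. Chang proved it for $n=3$ and for matrices with entries bounded below; see [4].

**Theorem 4 (the zero-diagonal conjecture, large orders).** There is an absolute $\eta>0$ such that the permanent has a unique minimizer on every compact convex subset of $\Omega_n$ containing a matrix with $r\le\eta$. In particular, for $n\ge1+\eta^{-2}$, the unique minimizer among doubly stochastic matrices with zero diagonal is $(nJ-I)/(n-1)$.

Partial results on the zero-diagonal problem are due to London and Minc [18]. For the state of the minimization problem on faces of $\Omega_n$, see [4, 10].

**Theorem 5 (the Lih–Wang conjecture, large orders).** There is $n_0$ such that, for $n\ge n_0$, $A\in\Omega_n$ and $0\le t\le\frac12$,
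$$\operatorname{per}\big((1-t)J+tA\big)\le(1-t)\operatorname{per}J+t\operatorname{per}A.$$

This was known for $n=3$ [17], and for $n=4$ and part of the range when $n=6$ [23].

**Theorem 6.** There is an absolute $s_0>0$ such that $\operatorname{per}(KA)\le\operatorname{per}A$ whenever $A,K\in\Omega_n$ and $\|K-J\|\le s_0$.

The inequalities of [15, 16] concern the two matrices $K=(nJ\mp I)/(n\mp1)$, for which $\|K-J\|=1/(n\mp1)$.

We do not compute $\eta$ or $n_0$. The zero-diagonal and Lih–Wang conjectures therefore remain open in finitely many orders.

### Standard tools

Besides $L\ge0$ and textbook matrix theory, we use the following results.

* **Alexandrov–Fenchel inequality** [5]. Let $Q(x,y)=\operatorname{per}(x,y,a_3,\dots,a_n)$, with positive columns $a_j$. If $z$ is positive, $w$ is real and $Q(z,w)=0$, then $Q(w,w)\le0$.
* **Stable polynomials** [3, 8]. A real polynomial $g$ is *stable* if it has no zero with all coordinates in the open upper half-plane. In that case, for a positive vector $\alpha$, the derivative $\partial_\alpha g$ is stable or zero, and $t\mapsto g(y+t\alpha)$ is real-rooted for real $y$. If $g$ is also multi-affine, then $g\,\partial_i\partial_jg\le\partial_ig\,\partial_jg$ on $\mathbb R^n$ (the Rayleigh inequality).
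* **Heilmann–Lieb theorem** [14]. Let $\sigma_k(A)$ be the sum of all $k\times k$ subpermanents of $A$. For nonnegative $A$, the roots of $\sum_k\sigma_k(A)z^{n-k}$ are real and nonpositive.
* **Bobkov–Götze inequality** [2]. A smooth integrable function $f$ of a standard real Gaussian vector satisfies $\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{|\nabla f|^2}$.

## 2. Proof of Theorem 2

By continuity we may assume that $A$ is positive. Put
$$N_{kj}=\frac{\sum_i a_{ik}\operatorname{per}A(i|j)}{\operatorname{per}A}.$$
The numerator is the permanent of $A$ with column $j$ replaced by $a_k$. Let $\rho$ be the Perron root of $N$. Choose a positive vector $u$ with $\sum_ku_kN_{kj}=\rho u_j$, and set $z=Au$.

Fix $j\ne k$. Let $Q(x,y)$ be the permanent of $A$ with columns $j,k$ replaced by $x,y$, divided by $\operatorname{per}A$. This form is symmetric, and
$$Q(a_j,a_k)=1,\quad Q(a_j,a_j)=N_{jk},\quad Q(a_k,a_k)=N_{kj},$$
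$$Q(z,a_k)=\rho u_j,\qquad Q(z,a_j)=\rho u_k.$$
Thus $w=u_ja_j-u_ka_k$ satisfies $Q(z,w)=0$. Hence $Q(w,w)\le0$, that is,
$$\frac{u_jN_{jk}}{u_k}+\frac{u_kN_{kj}}{u_j}\le2 .$$
This also holds for $j=k$. Summing over all $j,k$ gives $2n\rho\le2n^2$, so $\rho\le n$.

If the rows sum to one, choose $j$ with $u_j$ minimal. Then
$$\frac{\sum_i\operatorname{per}A(i|j)}{\operatorname{per}A}=\sum_kN_{kj}\le\sum_k\frac{u_kN_{kj}}{u_j}=\rho\le n.\qquad\square$$

## 3. Averaging columns

For positive $P,W\in\Omega_n$, let $D(P\|W)=\sum p_{ij}\log(p_{ij}/w_{ij})$. The inequality $\log x\ge2(1-x^{-1/2})$ gives
$$D(P\|W)\ge\sum_{i,j}(\sqrt{p_{ij}}-\sqrt{w_{ij}})^2.\tag{2}$$
Define $\Psi(P)=\inf_W\{L(W)+D(P\|W)\}$, over positive $W\in\Omega_n$. Then $0\le\Psi(P)\le L(P)$.

For a nonempty set $U$ of columns, let $A^U$ be obtained by replacing each column in $U$ by the average of those columns. Put $\lambda_m=m\varphi(1/m)\le1/m$. With $\gamma_0=1$, we have $\gamma_m/\gamma_{m-1}=(1-1/m)^{m-1}=e^{\lambda_m-1}$.

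**Lemma 7.** Let $A\in\Omega_n$ be positive, and let $T\subseteq U$ with $|T|=k$ and $|U|=d\ge1$. Then
$$L(A)\ge\sum_{j\in T}\sum_i\varphi(a_{ij})-\sum_{m=d-k+1}^d\lambda_m+\Psi(A^U).$$

*Proof.* We combine Gurvits's inductive step [8] with a step of the kind used in stable-polynomial proofs of Schrijver's inequality [1].

Let $g$ be stable, multi-affine and homogeneous of degree $m\ge1$, with all $\binom nm$ coefficients positive. For $\pi\ge0$ with $\sum\pi_i=m$, put
$$C(g,\pi)=\inf_{y>0}\;g(y)\prod_i(\pi_i/y_i)^{\pi_i}.$$
Let $\alpha\le\pi$ be a positive probability vector, and let $F(\alpha)=\prod(1-\alpha_i)^{1-\alpha_i}$. We claim that
$$C(\partial_\alpha g,\pi-\alpha)\ge\max\{\gamma_m/\gamma_{m-1},\,F(\alpha)\}\,C(g,\pi).\tag{3}$$

For $y,u>0$, the weighted AM–GM inequality gives
$$\Big(\frac{y_i+u_i}{\pi_i}\Big)^{\pi_i}\ge\Big(\frac{y_i}{\pi_i-\alpha_i}\Big)^{\pi_i-\alpha_i}\Big(\frac{u_i}{\alpha_i}\Big)^{\alpha_i},$$
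where a factor with exponent zero is $1$. So it suffices to show that
$$I=\inf_{u>0}\;g(y+u)\prod_i(\alpha_i/u_i)^{\alpha_i}$$
is at most $\partial_\alpha g(y)$ divided by either constant in (3). Write $\ell_i=\partial_ig(y)/g(y)$ and $\ell=\sum\alpha_i\ell_i$.

First take $u=t\alpha$. Real-rootedness and AM–GM give $g(y+t\alpha)\le g(y)(1+t\ell/m)^m$. Optimizing over $t$ yields $I\le g(y)\ell\,\gamma_{m-1}/\gamma_m$.

Next, the Rayleigh inequality makes each $\partial_i\log g$ nonincreasing in every variable on the positive orthant. Changing one coordinate at a time gives $g(y+u)\le g(y)\prod(1+\ell_iu_i)$. With $u_i=\alpha_i/((1-\alpha_i)\ell_i)$ we obtain
$$I\le \frac{g(y)\prod\ell_i^{\alpha_i}}{F(\alpha)}\le\frac{g(y)\ell}{F(\alpha)}.$$
This proves (3).

Now take $g=\big(\prod_{j\notin U}\partial_{a_j}\big)y_1\cdots y_n$ and $\pi=\sum_{j\in U}a_j$. Apply (3) first to the columns in $T$, using $F$, and then to those in $U\setminus T$, using the other constant. The final polynomial is the constant $\operatorname{per}A$, so
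$$\operatorname{per}A\ge\gamma_{d-k}\,C(g,\pi)\prod_{j\in T}F(a_j).$$

Let $P=A^U$, and let $Y$ be $A$ with every column in $U$ replaced by $y/d$. Then $\operatorname{per}Y=\gamma_dg(y)$, and
$$\log\Big(\gamma_dg(y)\prod_i(\pi_i/y_i)^{\pi_i}\Big)=\log\operatorname{per}Y+\sum_{i,j}p_{ij}\log\frac{p_{ij}}{Y_{ij}}.$$
The right side is unchanged by scaling rows or columns of $Y$. By Sinkhorn's theorem we can scale $Y$ into $\Omega_n$. Hence $\gamma_dC(g,\pi)\ge\gamma_ne^{\Psi(P)}$. The lemma follows, since $\log F(a_j)=\sum_i\varphi(a_{ij})-1$. $\square$

**Corollary 8.** Every $A\in\Omega_n$ satisfies
$$L\ge\min\{\Phi^2/8,\ \Phi/4\}\qquad\text{and}\qquad L\ge\Phi-\log(1+\Phi)-2.\tag{4}$$

*Proof.* We may assume $A$ is positive and $\Phi>0$. Let $U$ contain all columns. For $0<\epsilon<1$, let $T$ consist of the $k=\lceil\epsilon n\rceil$ columns contributing most to $\Phi$. Then
$$L\ge\frac kn\Phi-\sum_{m=n-k+1}^n(\lambda_m-\lambda_n).$$
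Every $m$ in the sum exceeds $(1-\epsilon)n$.

The function $\varphi(x)/x$ has derivative at most $1$ on $(0,\frac12]$. So for $\epsilon\le\frac12$ each summand is at most $1/m-1/n\le2\epsilon/n$, and $L\ge\frac kn(\Phi-2\epsilon)$. Taking $\epsilon=\min\{\Phi/4,1/2\}$ gives the first bound.

For any $\epsilon$, the sum is at most $\sum1/m\le1-\log(1-\epsilon)$. Taking $\epsilon=\Phi/(1+\Phi)$ gives the second bound. $\square$

## 4. The expansion around $J$

Call a real matrix *centered* if its row and column sums vanish. For centered $B$,
$$\frac{\operatorname{per}(J+B)}{\gamma_n}=\sum_{k=0}^nc_k(B),\qquad c_k(B)=\sigma_k(B)\prod_{j=0}^{k-1}\Big(1-\frac jn\Big)^{-1}.$$
Here $c_0=1$, $c_1=0$ and $c_2=\frac n{2(n-1)}\|B\|_F^2$. The product is at most $e^{n\varphi(k/n)}\le e^{k^2/n}$.

Han and Niles-Weed [11, 12] proved dimension-free upper bounds for such expansions, and we use the Gaussian representation as in [11]. We need the following form, which holds up to operator norm $1$.

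**Lemma 9.** Let $B$ be centered.

(a) If $\|B\|\le s<1$ and $\|B\|_F\le R$, then $|c_k(B)|\le C\theta^k$, where $C$ and $\theta<1$ depend only on $s,R$.

(b) There are absolute $\epsilon_0,C_0>0$ such that $\|B\|\le\epsilon_0$ implies $\sum_k|c_k(B)|\le\exp(C_0\|B\|_F^2)$.

*Proof.* Take a real singular value decomposition $B=\sum s_lu_lv_l^{\mathsf T}$, with $u_l,v_l\perp\mathbf1$. For independent standard complex Gaussians $g_l$, put $\xi=\sum\sqrt{s_l}g_lu_l$ and $\xi'=\sum\sqrt{s_l}g_lv_l$. Wick's formula gives $\sigma_k(B)=\mathbb E\,e_k(\xi)\overline{e_k(\xi')}$, where $e_k$ is the elementary symmetric polynomial. By Cauchy–Schwarz it suffices to treat positive semidefinite $B$. Then $\sigma_k(B)\ge0$ and
$$\sum_k\sigma_k(B)=\mathbb E\prod_i|1+\xi_i|^2 .$$

*Step 1: a pointwise inequality.* Fix $\kappa>1$ with $\kappa s<1$. For $y\in\mathbb C$, put
$$h(y)=\frac{|y|^4}{1+|y|^2},\qquad q(y)=\frac{2\operatorname{Re}y^3}{3(1+|y|^2)}.$$
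There is $K=K(\kappa)$ such that, for all $x,y\in\mathbb C$,
$$\log|1+x+y|^2\le\operatorname{Re}(2x+2y-2xy-y^2)+\kappa|x|^2+q(y)+Kh(y).\tag{5}$$

To see this, use $\log|1+z|^2\le2\operatorname{Re}z+|z|^2$. For $|y|$ below a small constant, apply it to
$$z=\frac x{1+y}=x-xy+\frac{xy^2}{1+y},$$
and add $\log|1+y|^2=\operatorname{Re}(2y-y^2)+q(y)+O(|y|^4)$. For the remaining $y$, apply it to $z=x+y$ and use $|y|^2=O(h(y))$. In both cases AM–GM absorbs the mixed terms into $\kappa|x|^2+Kh(y)$.

*Step 2: the expectation.* Fix a small $\epsilon\le\frac14$, depending only on $K$. Split $\xi=x+y$, where $x$ contains the $N$ terms with $s_l>\epsilon$. The vectors $x,y$ are independent, and $\sum x_i=\sum y_i=\sum x_iy_i=0$. Put $H=\sum h(y_i)$ and $G=\sum q(y_i)+KH$. By (5) and Cauchy–Schwarz,
$$\sum_k\sigma_k(B)\le(1-\kappa s)^{-N}\Big(\mathbb Ee^{-2\operatorname{Re}\sum y_i^2}\;\mathbb Ee^{2G}\Big)^{1/2}.$$
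The first expectation equals $\prod_{s_l\le\epsilon}(1-4s_l^2)^{-1/2}\le e^{4R^2}$.

Each $y_i$ is a circular Gaussian of variance at most $b_{ii}$. Hence $\mathbb Eq(y_i)=0$ and $\mathbb EH\le2R^2$. On $\mathbb C$ we have $|\nabla h|^2+|\nabla q|^2=O(h)$. The linear map from the underlying real Gaussians to $y$ has norm at most $\sqrt\epsilon$. So for small $\epsilon$, the gradients with respect to those Gaussians satisfy $|\nabla H|^2\le H/2$ and $|\nabla(2G)|^2\le H$.

Since $H\le|y|^2$, the expectation $\mathbb Ee^H$ is finite. The Bobkov–Götze inequality gives $\mathbb Ee^H\le e^{2R^2}(\mathbb Ee^H)^{1/2}$, so $\mathbb Ee^H\le e^{4R^2}$. A second application gives $\mathbb Ee^{2G}\le e^{(4K+4)R^2}$. Therefore
$$\sum_k\sigma_k(B)\le(1-\kappa s)^{-N}e^{(2K+4)R^2},\qquad N\le R^2/\epsilon^2.\tag{6}$$

*Step 3: the coefficients.* For (b), use $c_k(B)\le\sigma_k(eB)$. Apply (6) to $eB$ with $s=\frac12$ and $R=e\|B\|_F$. Here $N=0$ if $\|B\|\le\epsilon/e$.

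For (a), choose $\lambda>1$ with $\lambda s<1$. Applying (6) to $\lambda B$ gives $\sigma_k(B)=O(\lambda^{-k})$. Hence $c_k(B)=O(\lambda^{-k/2})$ for $k\le\frac n2\log\lambda$.

For larger $k$, let $\zeta$ be a complex Gaussian vector with covariance $J+\lambda B$. By AM–GM,
$$\operatorname{per}(J+\lambda B)=\mathbb E\prod_i|\zeta_i|^2\le\mathbb E\big(|\zeta|^2/n\big)^n.$$
The right side is $\gamma_n$ times the complete homogeneous symmetric polynomial of degree $n$ in $1,\lambda s_1,\lambda s_2,\dots$. It is therefore at most $\gamma_n\prod_l(1-\lambda s_l)^{-1}=\gamma_ne^{O(\sqrt n)}$, because $\sum s_l\le R\sqrt n$. Since now $n=O(k)$, we get $c_k(B)\le\lambda^{-k}e^{O(\sqrt k)}=O(\lambda^{-k/2})$. $\square$

**Corollary 10.** There is an absolute $r_0\in(0,\frac14]$ such that, on centered matrices with $\|B\|_F\le r_0$, the function $\operatorname{per}(J+B)/\gamma_n$ has Hessian at least $\frac12$ times the identity, and equals
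$$1+\frac n{2(n-1)}\|B\|_F^2+O(\|B\|_F^3).$$
The implied constant is absolute.

*Proof.* Lemma 9(a) with $s=R=\frac12$ and homogeneity give $|c_k(B)|\le C(2\|B\|_F)^k$. By polarization, the associated symmetric $k$-linear form has norm at most $C(2e)^k$. So the Hessian of $c_k$ has norm at most $Ck^2(2e)^k\|B\|_F^{k-2}$. Sum over $k\ge3$. $\square$

The next lemma extends McCullagh's determinantal approximation [19], using his expansion over pairs of partitions. Call a sequence of doubly stochastic matrices $P$ *tame* if its largest entry tends to $0$, $r(P)$ is bounded, and $\limsup\|P-J\|<1$. We suppress sequence indices throughout.

**Lemma 11.** For a tame sequence, with $B=P-J$,
$$L(P)=-\tfrac12\log\det(I-B^{\mathsf T}B)+o(1)\ge\tfrac12r(P)^2-o(1).$$

*Proof.* Fix $k$. Möbius inversion on the partition lattice gives
$$k!\,\sigma_k(B)=\sum_{\pi,\pi'}\mu(\pi)\mu(\pi')\,S(\pi,\pi').$$
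Here $\pi,\pi'$ are partitions of $\{1,\dots,k\}$, and $\mu(\pi)=\prod_{V\in\pi}(-1)^{|V|-1}(|V|-1)!$. The quantity $S(\pi,\pi')$ is the sum of $\prod_lb_{i_lj_l}$ over sequences $i$ constant on the blocks of $\pi$ and $j$ constant on the blocks of $\pi'$.

Regard the blocks as the vertices of a bipartite multigraph with edges $1,\dots,k$. Then $S$ factors over components. It vanishes if some vertex has degree one.

Consider a component of minimum degree at least two. Bound $|b_{ij}|$ by the entries of $X=P+J$. Keep a connected spanning subgraph with exactly one cycle, and bound every other edge by the largest entry of $X$. Summing out leaves costs a factor $2$ each. The cycle, of length $2m$, contributes $\operatorname{tr}\big((X^{\mathsf T}X)^m\big)\le\|X\|_F^{2m}=O(1)$. So the component contributes $O(1)$, and it contributes $o(1)$ unless it is a cycle.

Exactly $(2m-1)!$ pairs of pairings of $2m$ labels form a single cycle. By the exponential formula, $c_k(B)$ therefore differs by $o(1)$ from the coefficient of $t^k$ in
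$$\exp\sum_{m\ge1}\frac{t^{2m}\operatorname{tr}\big((B^{\mathsf T}B)^m\big)}{2m}=\det(I-t^2B^{\mathsf T}B)^{-1/2}.$$
This series has nonnegative coefficients and is uniformly bounded at some fixed $t>1$. Together with Lemma 9(a), this allows us to sum over $k$. $\square$

## 5. Proof of Theorem 1

**Lemma 12.** A tame sequence of positive matrices satisfies $\Psi(P)\ge\frac12r(P)^2-o(1)$.

*Proof.* Fix $s<1$ and $R\ge0$. Consider all positive tame sequences with $\limsup\|P-J\|\le s$ and $r(P)\to R$. Let $\psi$ be the infimum of $\liminf\Psi(P)$ over this class. It suffices to show $\psi\ge R^2/2$, and we may assume $\psi<\infty$.

A diagonal argument gives a sequence in the class with $\Psi(P)\to\psi$. Choose $W$ with $L(W)+D(P\|W)\to\psi$. Both terms are bounded, so $\|W\|_F$ is bounded by (1) and (4).

Put $\tau=(\max p_{ij})^{1/6}\ge n^{-1/6}$. Let $T$ be the set of columns of $W$ with an entry above $\tau$, so $|T|=O(\tau^{-2})$. Let $V$ consist of the $\lceil\tau^{-5}\rceil=o(n)$ shortest columns of $W$ outside $T$, and put $U=T\cup V$. A subscript will denote restriction to a set of columns.

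Outside $T$ we have $(w_{ij}-p_{ij})^2\le4\tau(\sqrt{w_{ij}}-\sqrt{p_{ij}})^2$. So (2) gives $\|(W-P)_{T^c}\|_F\to0$. Also
$$\|P_U\|_F^2\le|U|\tau^6\to0,\qquad \|(W^U)_U\|_F^2\le\frac{2|T|^2}{|U|}+2\|W_V\|_F^2\to0 .$$
Hence $\|W^U-P\|_F\to0$, and the sequence $W^U$ belongs to our class. Lemma 7 now gives
$$\psi+o(1)\ge L(W)\ge\tfrac12\|W_T\|_F^2-\frac{|T|}{|V|}+\Psi(W^U)\ge\tfrac12\|W_T\|_F^2+\psi-o(1).$$
Thus $\|W_T\|_F\to0$, and so $\|W-P\|_F\to0$. Therefore $W$ is tame, and Lemma 11 gives $\psi\ge\liminf L(W)\ge R^2/2$. $\square$

Since $\varphi''(x)=1/(1-x)$, a column $a_j$ with entries at most $\tau<1$ satisfies
$$\sum_i\big(\varphi(a_{ij})-\varphi(1/n)\big)\le\frac{|a_j-\mathbf1/n|^2}{2(1-\tau)}.\tag{7}$$

**Lemma 13.** If $n\to\infty$ and $r(A)$ is bounded, then $L(A)\ge\Phi(A)-o(1)$.

*Proof.* We may assume that $A$ is positive. Put $B=A-J$ and $\tau=n^{-1/6}$, and fix $\delta\in(0,1)$. Let $T$ be the set of columns of $A$ with an entry above $\tau$, so $|T|=O(n^{1/3})$. Form $U$ by adding each other column to $T$ independently with probability $\delta$.

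Then $|U|/n\to\delta$ in probability. Since $\sum_jb_j=0$,
$$\mathbb E\Big|\sum_{j\in U}b_j\Big|^2\le|T|^2+r^2=o(n).$$
The matrix $S=\sum_{j\notin U}b_jb_j^{\mathsf T}$ has mean $(1-\delta)\sum_{j\notin T}b_jb_j^{\mathsf T}$, of operator norm at most $1-\delta$. Both $\mathbb E\|S-\mathbb ES\|_F^2$ and $\operatorname{Var}(\operatorname{tr}S)$ are at most $\sum_{j\notin T}|b_j|^4\le\tau r^2$.

So we can choose $U$ with $|U|\sim\delta n$ such that $P=A^U$ satisfies $\|(P-J)_U\|_F\to0$ and
$$\|P-J\|^2\le1-\delta+o(1),\qquad r(P)^2=(1-\delta)\sum_{j\notin T}|b_j|^2+o(1).$$
This sequence is tame. Lemmas 7 and 12, followed by (7), give
$$L(A)\ge\sum_{j\in T}\sum_i\varphi(a_{ij})+\frac{1-\delta}2\sum_{j\notin T}|b_j|^2-o(1)\ge(1-\delta)\Phi(A)-o(1).$$
Since $\Phi(A)$ is bounded, we may let $\delta\to0$. $\square$

*Proof of Theorem 1.* If $r\le r_0$, Corollary 10 gives $L\ge\log(1+r^2/4)\ge r^2/8$, while (7) with $\tau=\frac34$ gives $\Phi\le2r^2$. If $r>r_0$, then $\Phi\ge r_0^2/2$, and the first bound in (4) applies. Thus $L\ge c\Phi$ for an absolute $c>0$.

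Next take any sequence $A\ne J$ with $n\to\infty$. We show that $\liminf L/\Phi\ge1$. We may assume that $r$ converges in $[0,\infty]$.

* If $r\to0$, both $L$ and $\Phi$ are $(\frac12+o(1))r^2$, by Corollary 10, (1) and (7).
* If the limit is positive and finite, apply Lemma 13.
* If $r\to\infty$, apply the second bound in (4).

This proves the inequality, and (1) gives $\liminf\kappa_n\ge\frac12$. Letting $A\to J$ in Corollary 10 gives $\kappa_n\le n/(2(n-1))$. $\square$

## 6. Proofs of Theorems 4 and 6

*Proof of Theorem 4.* For small $\eta$, Corollary 10 shows that every minimizer has $L=O(\eta^2)$. By (1) and (4), every minimizer then has $r\le r_0$, provided $\eta$ is a small enough absolute constant. The permanent is strictly convex on that ball, so the minimizer is unique.

The zero-diagonal face contains $(nJ-I)/(n-1)$, which has $r^2=1/(n-1)$. The face and the permanent are invariant under simultaneous permutations of rows and columns. So the unique minimizer has all off-diagonal entries equal. $\square$

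*Proof of Theorem 6.* The matrix $KA-J=(K-J)(A-J)$ has operator norm at most $s_0$ and Frobenius norm at most $s_0r(A)$. For small $s_0$, Lemma 9(b) and Theorem 1 give
$$L(KA)\le C_0s_0^2\,r(A)^2\le L(A).\qquad\square$$

## 7. Proof of Theorem 3

Fix $n$. Suppose there are sequences $A\to A_0$ in $\Omega_n$ and $k\to\infty$ with $\operatorname{per}(A^k)>\operatorname{per}A$. Constants in this section may depend on $n$ and $A_0$.

**The block structure.** Up to relabelling, $A_0$ is a direct sum of irreducible matrices. Let $V_1,\dots,V_m$ be the cyclic classes of all these summands, with sizes $n_a$. Then $A_0$ is supported on $\bigcup_aV_a\times V_{\pi(a)}$, for a permutation $\pi$ with $n_{\pi(a)}=n_a$.

Let $E\in\Omega_n$ be the orthogonal projection onto the vectors constant on each $V_a$, and put $\Pi=A_0E$. Every $A'\in\Omega_n$ supported on the above pattern satisfies $A'E=EA'=\Pi$. By Perron–Frobenius theory, $A_0$ has spectral radius less than $1$ on $\ker E$.

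Let $\epsilon\to0$ be the total mass of $A$ outside the pattern. In a Birkhoff decomposition of $A$, discard the permutations that leave the pattern, and renormalize. This gives $A'=A+O(\epsilon)$ supported on the pattern. Put $\delta=\|A'-\Pi\|_F$. Theorem 1, applied to each block of $A'$, yields
$$\operatorname{per}A\ge\operatorname{per}E+c_1\delta^2-O(\epsilon),\qquad c_1>0.\tag{8}$$

**Block-constant matrices.** Let $Y=EYE\in\Omega_n$. Its entries on $V_a\times V_b$ equal $y_{ab}/n_b$, where $y$ is a stochastic matrix representing $Y$ on the range of $E$. Put $\Delta(Y)=|\det y|$.

Let each row in $V_a$ independently choose class $b$ with probability $y_{ab}$. Then $p=\operatorname{per}Y/\operatorname{per}E$ is the probability that every class $b$ is chosen exactly $n_b$ times. Conditioning on all rows but one shows that every row of $y$ has an entry at least $p$. If $p$ is close to $1$, these entries lie in distinct columns, because $\sum_an_ay_{ab}=n_b$. Hence $1-\Delta(Y)=O(1-p)$. This bound is trivial when $p$ is not close to $1$, so
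$$\operatorname{per}Y\le\operatorname{per}E-c_2\big(1-\Delta(Y)\big),\qquad c_2>0.\tag{9}$$

For $Y=EAE$, some row of $y$ has mass between $\epsilon/n$ and $\epsilon$ outside the pattern. Hadamard's inequality therefore gives $\Delta(EAE)\le(1-\epsilon/n)^{1/2}$.

**The power $A^k$.** With respect to $\operatorname{ran}E\oplus\ker E$, the off-diagonal blocks of $A$ are $O(\epsilon)$. The diagonal blocks converge to matrices with disjoint spectra. By perturbation of invariant subspaces [22], there is $S=I+O(\epsilon)$ with $S^{-1}AS=G\oplus H$, where $G$ and $H$ differ from the diagonal blocks by $O(\epsilon^2)$.

Consequently $|\det G|\le e^{-c_3\epsilon}$ for some $c_3>0$, and $\|H\|\le\delta+O(\epsilon)$. The limit of $H$ has spectral radius below $1$, so $\|H^{k-2}\|\to0$ and $H^k=o(\delta^2+\epsilon^2)$. Since $\|A^k\|\le1$, we have $A^k=(G^k\oplus H^k)+O(\epsilon)$. Thus $Y=EA^kE$ satisfies
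$$A^k=Y+O(\epsilon)+o(\delta^2),\qquad\Delta(Y)\le e^{-c_3k\epsilon}+O(\epsilon).$$
By (8) and (9),
$$\operatorname{per}(A^k)-\operatorname{per}A\le-c_2(1-e^{-c_3k\epsilon})+O(\epsilon)-(c_1-o(1))\delta^2 .$$
Since $k\to\infty$ and $\epsilon\to0$, the quantity $1-e^{-c_3k\epsilon}$ is eventually at least any fixed multiple of $\epsilon$. So the right side is eventually nonpositive, a contradiction. $\square$

## 8. Proof of Theorem 5

Put $B=A-J$. For $0<t\le\frac12$, write
$$C=J+tB,\quad f(t)=\operatorname{per}C,\quad \ell(t)=L(C),\quad M_{ij}=\frac{\operatorname{per}C(i|j)}{f(t)},\quad\beta=\frac{1-t}n .$$
The entries of $C$ are $ta_{ij}+\beta$. Put $p_{ij}=ta_{ij}M_{ij}$ and $x=\frac1n\sum p_{ij}$. Laplace expansion gives $\sum_j(ta_{ij}+\beta)M_{ij}=1$. Hence $p_{ij}$ and $x$ lie in $[0,1]$, and
$$\ell'(t)=\sum_{i,j}b_{ij}M_{ij}=\frac{n(x-t)}{t(1-t)}.\tag{10}$$

**Lemma 14.** We have
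$$\ell'(t)\le\frac t{1-t}\sum_{i,j}a_{ij}^2M_{ij},\tag{11}$$
$$\ell'(t)\le\frac t{1-t}\sum_{i,j}b_{ij}^2M_{ij}+\frac{tf''(t)}{nf(t)}.\tag{12}$$

*Proof.* For $j\neq k$, let $Q_{jk}(v,w)$ be the permanent of $C$ with columns $j,k$ replaced by $v,w$. Write $Q_{jk}[w]=Q_{jk}(w,w)$. The columns $C_j$ sum to $\mathbf1$, so
$$\sum_{j\ne k}Q_{jk}[C_j-C_k]=2\sum_{i,j}\operatorname{per}C(i|j)-2n^2f=-2ntf'.$$
Since $C_j-C_k=t(a_j-a_k)=t(b_j-b_k)$,
$$2nf'=-t\sum_{j\ne k}Q_{jk}[a_j-a_k]=-t\sum_{j\ne k}Q_{jk}[b_j-b_k].\tag{13}$$

Expand $Q_{jk}[w]$ according to the partial matching $N$, avoiding columns $j,k$, on which the summands from $tA$ are chosen. The matching $N$ has weight
$$t^{|N|}\,(n-2-|N|)!\,\beta^{n-2-|N|}\prod_{e\in N}a_e .$$
This weight is multiplied by $(\sum w_i)^2-\sum w_i^2$, where both sums run over the rows not covered by $N$. Therefore $-Q_{jk}[w]\le\sum_iu_{ijk}w_i^2$, where $u_{ijk}=u_{ikj}$ is the total weight of those $N$ that also avoid row $i$.

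A matching avoiding column $j$ avoids $n-1-|N|$ other columns. Hence
$$\sum_{k\ne j}u_{ijk}\le\beta^{-1}\operatorname{per}C(i|j).$$
Now (11) follows from (13) and $(a_{ij}-a_{ik})^2\le a_{ij}^2+a_{ik}^2$. For (12), expand $Q_{jk}[b_j-b_k]$. Bound $-Q_{jk}[b_j]$ and $-Q_{jk}[b_k]$ as above, and use $\sum_{j\ne k}Q_{jk}(b_j,b_k)=f''$. $\square$

For $a\in[0,1]$ and $z>0$, define
$$h(a,z)=ta+z\Big(1+\frac{(1-a)t}{z+t}\Big)^2 .$$
Differentiating the square root of the second term shows that $h$ increases with $z$.

**Lemma 15.** If $\frac1{12}\le m\le(1-t)(1-x)$, then $M_{ij}\le1/h(a_{ij},m)+o(1)$ as $n\to\infty$. The error is uniform in $A,t,m,i,j$.

*Proof.* Put
$$Z(z)=\sum_k\sigma_k(A)t^kz^{n-k},\qquad Z_{ij}(z)=\sum_k\sigma_k(A(i|j))t^kz^{n-1-k}.$$
As in Godsil's duality formula [7], the identity $\int_0^\infty v^ke^{-v}dv=k!$ gives $f=\int_0^\infty Z(\beta v)e^{-v}dv$. The same holds for $\operatorname{per}C(i|j)$ and $Z_{ij}$. Thus
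$$M_{ij}=\mathbb E\,\frac{Z_{ij}(\beta v)}{Z(\beta v)},$$
where $v$ has density $Z(\beta v)e^{-v}/f$. From $\sum a_{ij}\sigma_{k-1}(A(i|j))=k\sigma_k(A)$ we get $\mathbb Ev=n(1-x)+1$. In particular $\beta\,\mathbb Ev\ge m$.

*The ratio.* Consider the total weight of all matchings, with edge weights $\lambda a_{ij}$ and $\lambda=t/z$. In any induced subgraph, deleting a vertex reduces this total by a factor of at most $1+\lambda$. Classify matchings by the edges covering row $i$ and column $j$, and write $a=a_{ij}$. This gives
$$\frac{Z(z)}{zZ_{ij}(z)}\ge1+\lambda a+\frac{2\lambda(1-a)}{1+\lambda}+\frac{\lambda^2(1-a)^2}{(1+\lambda)^2}.$$
Equivalently, $Z(z)/Z_{ij}(z)\ge h(a,z)\ge z$.

*Concentration.* By the Heilmann–Lieb theorem, the log-density of $v$ is, up to a constant, $\psi(v)=\sum_{l=1}^n\log(v+\theta_l)-v$ with $\theta_l\ge0$. Put $S(v)=\sum(v+\theta_l)^{-1}$. Cauchy–Schwarz gives $(1/S)'\ge1/n$. So if $v_*\ge0$ is the mode, then for $w>0$,
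$$\psi'(v_*+w)\le-\frac w{n+w},\qquad \psi'(v_*-w)\ge\frac wn\quad(w<v_*).$$
Since $\psi'\ge-1$, the density at $v_*$ is at most $1$. It follows that $\mathbb Ev=v_*+o(n)$. It also follows that, for fixed small $\epsilon>0$, the event $\beta v<m-\epsilon$ has probability exponentially small in $n$.

Outside this event, $Z_{ij}/Z\le1/h(a,m-\epsilon)$. On the part of it where $v\ge1$, we have $Z_{ij}/Z\le1/\beta\le2n$, which contributes $o(1)$. Since $Z_{ij}$ is increasing, the range $v\le1$ contributes at most $e$ times as much as the range $1\le v\le2$. This is also $o(1)$. Let $\epsilon\to0$. $\square$

*Proof of Theorem 5.* Suppose there are counterexamples with $n\to\infty$. By the convexity in Corollary 10, they have $r>r_0$.

It suffices to find $\Lambda$ such that
$$\ell(t)\le2t\Lambda\ \text{ on }[0,\tfrac12],\qquad\Lambda\le\max\{L(A)/2,\ L(A)-\log2\}.\tag{14}$$
Indeed, the second condition gives $2e^\Lambda\le1+e^{L(A)}$. Convexity of the exponential then gives
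$$e^{\ell(t)}\le1-2t+2te^\Lambda\le1-t+te^{L(A)},$$
which is the required inequality.

If $\ell'$ is bounded by an increasing function, then the integral of that function over $[0,\frac12]$ satisfies the first condition in (14). After passing to a subsequence, we are in one of three cases.

**Case 1: $r$ is bounded.** Lemma 9(a), applied to $\frac34B$, gives $c_k(B)=O((4/3)^k)$. Since $f\ge\gamma_n$, both $f'/f$ and $f''/f$ are bounded on $[0,\frac12]$. By (10), $x=t+O(1/n)$. Lemma 15 therefore gives $M_{ij}\le1/h(a_{ij},(1-t)^2)+o(1)$.

Applying $X^2\ge2X-1$ to the second term of $h$, we get
$$h\big(a,(1-t)^2\big)\ge a(1-t)+(1-a)\Big(1-\frac{2t^3}{1-t+t^2}\Big)\ge a(1-t)+\frac{1-a}{1+4t^3}.$$
By (12) and the convexity of the reciprocal,
$$\ell'(t)\le\sum_{i,j}b_{ij}^2\Big[a_{ij}\frac t{(1-t)^2}+(1-a_{ij})\frac{t(1+4t^3)}{1-t}\Big]+o(1).$$
Both fractions increase with $t$. Over $[0,\frac12]$, the first has integral $1-\log2<0.307$. The second has integral at most $\log2-\frac12+\frac1{20}<0.244$. So we may take
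$$\Lambda=\sum_{i,j}b_{ij}^2(0.244+0.063\,a_{ij})+o(1).$$
Lemma 13 and (1) give $L(A)/2-\Lambda\ge0.006\,r_0^2-o(1)$. Thus (14) holds for large $n$.

**Case 2: $\|A\|_F^2\ge0.51n$.** The roots of $Z$ are nonpositive and sum to $-tn$. Hence $Z(z)\le(z+t)^n$ for $z\ge0$. Integrating gives $f(t)\le\gamma_n(1-t)^ne^{nt/(1-t)}$, that is,
$$\ell(t)\le n\int_0^t\frac{s\,ds}{(1-s)^2}.$$
So we may take $\Lambda=n(1-\log2)$.

The function $\varphi(y)/y$ is convex and strictly increasing, and equals $1-\log2$ at $y=\frac12$. Jensen's inequality with weights $a_{ij}/n$ gives $\Phi(A)\ge n\varphi(0.51)/0.51-1$. By (4), $L(A)-\Lambda\to\infty$, and (14) holds.

**Case 3: $r\to\infty$ and $\|A\|_F^2\le0.51n$.** By (10), (11), Cauchy–Schwarz and $p_{ij}^2\le p_{ij}$,
$$x-t\le\frac tn\sum_{i,j}a_{ij}p_{ij}\le t\sqrt{0.51\,x}.$$
Using $x\le1$ gives $x\le0.86$. Substituting this back gives $x\le5t/3$. So Lemma 15 applies with $m=(1-t)(1-5t/3)\ge\frac1{12}$.

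Dropping the term of $h$ that is quadratic in $1-a$ gives
$$h(a,m)\ge\min\Big\{m+t,\ \frac{m(m+3t)}{m+t}\Big\}.$$
Since $m+3t\ge1$,
$$\frac{m+t}{m(m+3t)}=\frac1{3m}+\frac2{3(m+3t)}\le\frac1{3m}+\frac23,\qquad\frac1{m+t}\le\frac3{2m+1}\le\frac1{3m}+0.85 .$$
The last inequality follows from $\frac1{3m}+1.7m>1.5$. Now (11) gives
$$\ell'(t)\le(1+r^2)\Big[\frac t{3(1-t)^2(1-5t/3)}+\frac{0.85\,t}{1-t}+o(1)\Big].$$
Both fractions increase with $t$, and their total integral over $[0,\frac12]$ is
$$\tfrac34\log3-\tfrac12+0.85\big(\log2-\tfrac12\big)<0.489 .$$
So for large $n$ we may take $\Lambda=0.49(1+r^2)$. Theorem 1 gives $L(A)\ge(\frac12-o(1))r^2$. Hence $L(A)-\Lambda\to\infty$, and (14) holds.

In every case we reach a contradiction. $\square$
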